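\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\dd}{\hbox{-}}
\newcommand{\cc}{\hbox{-}\cdots\hbox{-}}
\newcommand{\ol}{\overline}
\newcommand{\claim}[2]{\par\medskip\noindent(#1) {\em #2}\par\medskip\noindent\ignorespaces}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}

\title{Finding a long even hole directly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cook and Seymour proved that, for fixed $\ell$, induced even cycles of length at least $\ell$ can be detected in polynomial time. We give a short proof that needs no test for thetas or prisms, and that finds a shortest such cycle.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. We write $|G|$ for the number of vertices of a graph $G$, and $\|P\|$ for the {\em length} (number of edges) of a path or cycle $P$. A {\em hole} is an induced cycle with at least four vertices, and it is {\em even} or {\em odd} according to its length.

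The following is known about searching for holes of given parity.
\begin{itemize}
\item Conforti, Cornu\'ejols, Kapoor and Vu\v{s}kovi\'c~\cite{cckv} were the first to detect even holes in polynomial time. Chudnovsky, Kawarabayashi and Seymour~\cite{cks} did so in time $\mathcal{O}(|G|^{31})$, and Lai, Lu and Thorup~\cite{llt} in time $\mathcal{O}(|G|^{9})$.
\item Cheong and Lu~\cite{cl} used the method of~\cite{cks} to find a shortest even hole, and Chiu, Lai and Lu~\cite{cll} made this faster.
\item Odd holes can be detected in polynomial time, by Chudnovsky, Scott, Seymour and Spirkl~\cite{csss}. So can odd holes of length at least a fixed $\ell$, by Chudnovsky, Scott and Seymour~\cite{css}.
\end{itemize}
Our subject is the theorem of Cook and Seymour~\cite{cs} (see also~\cite{thesis}):

\begin{theorem}\label{main}
Let $\ell\ge 4$ be a fixed even integer. Then there is an algorithm as follows.
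\begin{description}
\item[Input:] A graph $G$.
\item[Output:] Whether some even hole of $G$ has length at least $\ell$.
\item[Running time:] $\mathcal{O}(|G|^{9\ell+3})$.
\end{description}
\end{theorem}

The case $\ell=4$ is ordinary even hole detection. As in~\cite{cs}, we take it as known: the $\mathcal{O}(|G|^{31})$ algorithm of~\cite{cks} is fast enough. Henceforth $\ell\ge 6$ is fixed and even, and a hole is {\em long} if its length is at least $\ell$. For these values we use no earlier result about holes, and we find a shortest long even hole in time $\mathcal{O}(|G|^{8\ell+8})$. (Together with a search for holes of length four, this gives a polynomial algorithm for $\ell=4$ too, so~\cite{cks} is needed only for the exponent in that case.)

Cook and Seymour first rule out several induced subgraphs that force a long even hole. Two of them, long thetas and long ``ban-the-bombs'', are detected with the three-in-a-tree algorithm~\cite{tree}. Another, the long near-prism, needs a cleaning procedure of its own, which takes up three sections of their paper. We allow all these subgraphs to be present, and work only with one shortest long even hole $C$. The plan is to build $C$ from a few shortest paths. There are three obstacles.
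\begin{itemize}
\item There may be a {\em detour}, a better route for some path of $C$. Once both routes are known, a parity argument recovers the rest of $C$ (section~\ref{sec:detours}).
\item There may be a {\em bridge}, a short path that forms a theta or near-prism with $C$. Bridges are of two types, and knowing one bridge lets us destroy all bridges of its type (section~\ref{sec:bridges}). So two bridges are all we ever have to guess. This replaces the tests for thetas and near-prisms.
\item There may be {\em major} vertices, with widely spread neighbours on $C$. We reconstruct a path of $C$ in which all of them have neighbours, and delete them (section~\ref{sec:major}).
\end{itemize}
Section~\ref{sec:clean} shows that nothing else can go wrong, and section~\ref{sec:alg} gives the algorithm.

Several ingredients are borrowed. Deleting vertices in order to destroy shortcuts, as well as major vertices, is the strategy of~\cite{cks} for $\ell=4$. Our bridges and detours are versions of its ``clear'' and ``shallow'' shortcuts, and detours are exploited as in~\cite{cks,cl} and in the jewel tests of~\cite{css,cs}. Cleaning by reconstructing a longest gap between neighbours of a major vertex is a method of~\cite{csss,css,cs}. From~\cite{cs} we also take lexicographic tie-breaking, and our Lemmas~\ref{edge} and~\ref{stretch} are modelled on Lemmas 7.1 and 7.2 there, although we prove them without excluding any subgraph. What we add is that one short lemma about bridges (Lemma~\ref{types}) works for every $\ell\ge6$, and serves both to reconstruct the gaps (Lemma~\ref{gap}) and to reconstruct $C$.

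\section{Detours}\label{sec:detours}

For a path $P$, let $P^*$ be its {\em interior}, the set of its vertices other than the ends. A {\em midpoint} of $P$ is one of its one or two middle vertices. For $X\subseteq V(G)$, let $N[X]$ consist of $X$ and all vertices with a neighbour in $X$. A set is {\em anticomplete} to $X$ if it is disjoint from $N[X]$. We often identify a subgraph with its vertex set.

Number the vertices of $G$, and give the $i$th vertex weight $1+2^{-i}$. One set or subgraph is {\em lighter} than another if its vertices have smaller total weight. Distinct vertex sets have distinct weights, and a set with fewer vertices is always lighter. A {\em geodesic} of an induced subgraph $H$ is a path that is lightest among the paths of $H$ with the same ends. A geodesic is induced and is determined by its ends, and its subpaths are geodesics. Dijkstra's algorithm, with $\mathcal{O}(|G|)$-bit numbers, computes it from its ends in time $\mathcal{O}(|G|^3)$.

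Until section~\ref{sec:alg}, we assume that $G$ has a long even hole, and $C$ denotes the lightest one. We use the following constantly:
\begin{quote}
{\em Every long hole lighter than $C$ is odd. In particular, three such holes cannot have even total length.}
\end{quote}

An {\em arc} is a path of $C$, possibly of length zero. If an arc $L$ has distinct ends, $\ol L$ is the other arc with those ends. If the ends are also nonadjacent, a {\em detour} for $L$ is a path $D$ with the same ends, lighter than $L$, such that $D\cup\ol L$ is a hole. (We allow $D^*$ to meet $L^*$.)

\begin{lem}\label{detour}
Let $D$ be a detour for $L$. Let $P$ be an induced path with the same ends, such that $P^*$ is anticomplete to $D^*\cup L^*$ and $\|P\|+\|D\|\ge\ell$. Then $P$ is not lighter than $\ol L$.
\end{lem}

\begin{proof}
Otherwise $D\cup\ol L$, $D\cup P$ and $L\cup P$ are holes lighter than $C$. They are long, because $\|L\|\ge\|D\|$ and $\|\ol L\|\ge\|P\|$. But their total length $\|C\|+2\|D\|+2\|P\|$ is even.
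\end{proof}

Thus if $\|D\|\ge\ell$ and the ends of $L$ are $u,v$, then $\ol L$ is the geodesic between $u$ and $v$ in
$$G\setminus\bigl(N[D^*\cup L^*]\setminus\{u,v\}\bigr).$$
So $C$ can be computed from $L$ and $D$. We call this {\em completing} $(L,D)$.

Say that $C$ is {\em easy} if $|C|\le 4\ell$, or some arc of length at most $2\ell$ has a detour. An easy $C$ can be computed from at most $5\ell$ suitably chosen vertices. Indeed, if $|C|>4\ell$, append the next $\ell$ edges of $C$ to both the arc and its detour. This gives an arc with a detour of length at least $\ell$; the two have at most $5\ell$ vertices altogether, and we complete them. {\em In sections~\ref{sec:bridges}--\ref{sec:major} we assume that $C$ is not easy.}

\section{Bridges}\label{sec:bridges}

Let $Q$ be an induced path disjoint from $C$, with ends $q,q'$ (possibly equal). It is a {\em bridge} if $C$ is the concatenation of four arcs $A,S,B,S'$, in this order, such that:
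\begin{itemize}
\item[(B1)] the {\em feet} $A,B$ have length at most two, and the {\em sides} $S,S'$ have length at least $\ell-2$;
\item[(B2)] $q$ is adjacent to the ends of $A$, and $q'$ to the ends of $B$, and every edge between $Q$ and $C$ joins $q$ to $A$ or $q'$ to $B$;
\item[(B3)] the holes induced on $Q\cup S$ and on $Q\cup S'$ are lighter than $C$, and $|Q|+1<|C|/4$.
\end{itemize}
The two holes in (B3) are long, and hence odd. So $\|S\|$ and $\|S'\|$ have the same parity, and since $C$ is even, so do $\|A\|$ and $\|B\|$. The parity of $\|A\|$ is the {\em type} of the bridge.

Choose midpoints $a$ of $A$ and $b$ of $B$. Let $U_1$ be the arc of length $2\ell-8$ with midpoint $a$, and $U_2$ the arc of length four with midpoint $b$. We call them the {\em guards} of $Q$, and put
$$Z(Q)=N[Q\cup U_1^*\cup U_2^*]\setminus(U_1\cup U_2).$$
Since $A\subseteq U_1^*$ and $B\subseteq U_2^*$, the set $Z(Q)$ is disjoint from $C$.

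\begin{lem}\label{types}
If $Q$ and $R$ are bridges of the same type, then $R$ meets $Z(Q)$.
\end{lem}

\begin{proof}
Suppose not. Then $R$ is anticomplete to $Q\cup U_1^*\cup U_2^*$. A foot of $R$ has its ends outside $U_1^*\cup U_2^*$ and has at most one other vertex, while each $U_i^*$ consists of at least three consecutive vertices of $C$. So the feet of $R$ are disjoint from $U_1^*\cup U_2^*$. Their distance in $C$ is therefore at least two from $a$ and $b$, at least $\ell-5$ from $A$, and at least one from $B$.

Suppose that both feet of $R$ lie in the same side $S$ of $Q$. One side of $R$ includes $\ol S$, and the hole it forms with $R$ is $\ol S\cup P$ for some path $P$. By (B3), $P$ is lighter than $S$, and $Q$ is the interior of a detour for $\ol S$. Moreover $P^*$ is anticomplete to $Q$, and $\|P\|\ge(\ell-5)+2+1=\ell-2$. This contradicts Lemma~\ref{detour}.

So $C$ is the concatenation of arcs $A,S_1,A',S_2,B,S_3,B',S_4$, where $A',B'$ are the feet of $R$ (see figure~\ref{fig}). By the distance bounds, $S_1$ is anticomplete to $S_3$, and $S_2$ to $S_4$. Hence
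$$Q\cup R\cup S_1\cup S_3\qquad\text{and}\qquad Q\cup R\cup S_2\cup S_4$$
induce holes, each of length at least $4+(\ell-5)+1=\ell$. Their total length is at most
$$2(|Q|+1)+2(|R|+1)+|C|<2|C|,$$
so by symmetry we may assume that the first is shorter than $C$. Take it together with the holes induced on $Q\cup S_1\cup A'\cup S_2$ and on $R\cup S_2\cup B\cup S_3$. These three holes are long and lighter than $C$, and their total length is
$$2\bigl(|Q|+|R|+2+\|S_1\|+\|S_2\|+\|S_3\|\bigr)+\|A'\|+\|B\|.$$
This is even because $Q$ and $R$ have the same type, a contradiction.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8,v/.style={circle,fill,inner sep=1.4pt}]
\foreach \t in {0,90,180,270}{
  \begin{scope}[rotate=\t]
  \draw[dashed] (10:2) arc (10:80:2);
  \draw (-10:2) node[v]{} -- (10:2) node[v]{} -- (0:1.35) node[v]{} -- cycle;
  \end{scope}}
\draw[dashed] (-1.35,0)--(1.35,0);
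\fill[white] (0,0) circle (.2);
\draw[dashed] (0,-1.35)--(0,1.35);
\node at (90:2.4) {$A$}; \node at (0:2.45) {$A'$};
\node at (270:2.4) {$B$}; \node at (180:2.45) {$B'$};
\node at (45:2.4) {$S_1$}; \node at (315:2.4) {$S_2$};
\node at (225:2.4) {$S_3$}; \node at (135:2.4) {$S_4$};
\node at (-.35,.8) {$Q$}; \node at (.8,-.35) {$R$};
\begin{scope}[xshift=4.5cm]
\node[v] (p) at (0,0){};   \node[v] (a) at (1.7,0){};
\node[v] (aa) at (2.3,0){}; \node[v] (e) at (4,0){};
\node[v] (ee) at (4.6,0){}; \node[v] (b) at (6.3,0){};
\node[v] (bb) at (6.9,0){}; \node[v] (pp) at (8.6,0){};
\node[v,label=above:$x$] (x) at (4.3,1.8){};
\node[v,label=below:$y$] (y) at (4.3,-1.8){};
\draw[dashed] (p)--(a) (aa)--(e) (ee)--(b) (bb)--(pp);
\draw (a)--(aa) (e)--(ee) (b)--(bb);
\foreach \n in {p,e,ee,pp} \draw (x)--(\n);
\foreach \n in {a,aa,b,bb} \draw (y)--(\n);
\node at (.85,-.35) {$T_1$}; \node at (3.35,-.35) {$T_2$};
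\node at (5.25,-.35) {$T_3$}; \node at (7.75,-.35) {$T_4$};
\end{scope}
\end{tikzpicture}
\caption{The last steps of Lemma~\ref{types} (left) and Lemma~\ref{stretch} (right). Dashed lines are paths.}\label{fig}
\end{figure}

\section{Recovering the hole after cleaning}\label{sec:clean}

A vertex outside $C$ is {\em minor} if its neighbours in $C$ lie in an arc of length at most two, and {\em major} if they cannot be covered by two edges of $C$. (This is a slightly narrower meaning of ``major'' than in~\cite{cs}.) An induced subgraph $H$ of $G$, not necessarily containing $C$, is {\em pruned} if it has no major vertex and no bridge is a geodesic of $H$.

\begin{lem}\label{minor}
If $H$ is pruned, then every vertex of $H$ outside $C$ is minor.
\end{lem}

\begin{proof}
Let $v$ be a counterexample. It is neither major nor minor, so its neighbours in $C$ form two disjoint arcs $A,B$ of length at most one. If one of the two arcs between $A$ and $B$ has length at most $\ell-3$, then together with $A,B$ it forms an arc of length between $3$ and $\ell-1$. This arc has a detour through $v$, and so $C$ is easy, a contradiction. Hence $v$ is a one-vertex bridge. But a one-vertex path is a geodesic.
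\end{proof}

\begin{lem}\label{clean}
Let $H$ be pruned and contain $C$. Then either
\begin{itemize}
\item every arc of length less than $|C|/4$ is a geodesic of $H$; or
\item some arc $L$ is the concatenation of two geodesics of $H$, and has a detour $D$ that is a geodesic of $H$ with $\|D\|\ge\ell$.
\end{itemize}
\end{lem}

\begin{proof}
Call a path of $H$ a {\em shortcut} if it joins two distinct vertices of $C$ and is lighter than both arcs between them. We may assume that the first outcome fails, so there is a shortcut of length less than $|C|/4$. Choose a shortcut $u\dd q_1\cc q_k\dd v$ with the lightest possible interior, and let $Q$ be $q_1\cc q_k$. Then $u,v$ are nonadjacent and $k+1<|C|/4$. This shortcut is a geodesic of $H$, and hence so is $Q$.

No $q_i$ lies in $C$. Otherwise it would divide the shortcut into two paths that are not shortcuts. Replacing each by an arc that is no heavier, we would obtain a connected subgraph of $C$ containing $u,v$ and no heavier than the shortcut, which is impossible. Let $X$ be the set of vertices of $C$ with a neighbour in $Q$.

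\claim{1}{Let $L$ be an arc of length less than $|C|/2$ that includes $X$ and has both ends in $X$. Then $L$ has a detour of length $k+1$ that is a geodesic of $H$, and $\|L\|>2\ell$.}
Since $L$ includes an arc between $u$ and $v$, its ends are nonadjacent and $Q$ is lighter than $L^*$. Let $D$ be an induced path between the ends of $L$ with interior in $Q$. It is a detour for $L$, so $\|L\|>2\ell$ as $C$ is not easy. It is also a shortcut, so by the choice of $Q$ it has interior $Q$ and is a geodesic of $H$. Thus (1) holds.

\claim{2}{Some $q_i$ with $1<i<k$ has a neighbour in $C$.}
Suppose not. Let $A$ and $B$ be the shortest arcs containing the neighbours in $C$ of $q_1$ and of $q_k$ respectively. They have length at most two, by Lemma~\ref{minor}. If their distance in $C$ is at most $\ell-3$, there is an arc as in (1) of length at most $\ell+1$, contrary to (1). Otherwise $Q$ satisfies (B1) and (B2). It satisfies (B3) too, because for each side $S$ the arc $\ol S$ includes an arc between $u$ and $v$. So $Q$ is a bridge, although $H$ is pruned. Thus (2) holds.

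\medskip
Let $w\in V(C)$ be adjacent to such a $q_i$. Each vertex of $X$ is joined to $w$ by a path of $H$ of length at most $k$. No shortcut is that short, so each vertex of $X$ has distance at most $k$ from $w$ in $C$. For the same reason, every arc of length at most $k$ is a geodesic of $H$. Hence there is an arc $L$ as in (1) that is the concatenation at $w$ of two geodesics of length at most $k$. By (1), $2k\ge\|L\|>2\ell$, and the second outcome holds.
\end{proof}

\section{Cleaning the major vertices}\label{sec:major}

Let $x$ be major. A {\em gap} of $x$ is an arc $P=c_0\cc c_t$ with $t\ge1$, in which the neighbours of $x$ are precisely $c_0$ and $c_t$. Continue the numbering around $C$ in both directions. Let $K$ be the arc from $c_{t+2}$ to $c_{-2}$ obtained from $\ol P$ by deleting two vertices at each end. Since $x$ is major, $K$ is non-null and contains a neighbour of $x$. In particular, if $t\ge2$ then $c_0\dd x\dd c_t$ is a detour for $\ol P$.

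The {\em windows} of $P$ are the two arcs
$$c_{-2}\cc c_{\ell-4}\qquad\text{and}\qquad c_{t-\ell+4}\cc c_{t+2},$$
each of length $\ell-2$. A vertex $y$ outside $C$ is {\em remote} from $(x,P)$ if it is nonadjacent to $x$ and has no neighbour in the interior of either window. In that case $y\ne x$, and every neighbour of $y$ in $C$ either belongs to $K$ or is some $c_i$ with $\ell-4\le i\le t-\ell+4$. We keep this notation in Lemmas~\ref{edge} and~\ref{gap}.

\begin{lem}\label{edge}
Let $P$ be a gap of a major vertex $x$, and let $y$ be major and remote from $(x,P)$. If $y$ has neighbours in $P$, then they are the two ends of an edge, and both lie in $P^*$.
\end{lem}

\begin{proof}
Let $c_i$ and $c_j$ be the first and last neighbours of $y$ in $P$, so $i,\,t-j\ge\ell-4$. The hole induced on $P\cup\{x\}$ has length $t+2\ge2\ell-6\ge\ell$ and is shorter than $C$, so $t$ is odd. If $j\ge i+3$, let $P'$ be the induced path $c_0\cc c_i\dd y\dd c_j\cc c_t$. It is shorter than $P$, and has length at least $2\ell-6\ge\ell$.

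If $y$ has no neighbour in $K$, then $j\ge i+3$ because $y$ is major, and $P'$ contradicts Lemma~\ref{detour} applied to the detour $c_0\dd x\dd c_t$. So there is an induced path $M$ from $y$ to $x$ with interior in $K$. It forms a hole with each of
$$x\dd c_0\cc c_i\dd y\qquad\text{and}\qquad x\dd c_t\cc c_j\dd y.$$
Both holes are long. Both are shorter than $C$, since each uses just two vertices outside $C$, and omits $c_{-1}$, $c_{t+1}$ and one end of $P$. So both are odd, and $i$ and $t-j$ have the same parity. Since $t$ is odd, so is $j-i$. If $j\ge i+3$, then $P'\cup\{x\}$ induces a long even hole shorter than $C$. Therefore $j=i+1$.
\end{proof}

A {\em stretch} of a major vertex $x$ is an arc with distinct ends, both adjacent to $x$, whose interior contains either no neighbour of $x$, or exactly two, which are adjacent. So a stretch consists of one gap, or of two gaps joined by an edge. We call these gaps its {\em parts}.

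\begin{lem}\label{stretch}
Choose a major vertex $x$ and a stretch $T$ of $x$, with $T$ as long as possible. Then every major vertex has a neighbour in $T$, and no major vertex is remote from $(x,P)$ for all parts $P$ of $T$.
\end{lem}

\begin{proof}
Let $y$ be major. Suppose that $y$ has no neighbour in $T$, or that its neighbours in $T$ are two adjacent vertices of $T^*$. Then $y$ has at least two neighbours in $C$ outside $T$. Extending $T$ in each direction to the first neighbour of $y$ gives a longer stretch, a contradiction. In particular the first assertion holds.

Now suppose that $y$ is remote from $(x,P)$ for all parts $P$. By Lemma~\ref{edge} and the previous paragraph, $T$ has two parts, and in each of them the neighbours of $y$ are the ends of an edge. Delete from $T$ these two edges and the edge joining the parts. This leaves four arcs $T_1,T_2,T_3,T_4$ in order, each of length at least $\ell-4$ (see figure~\ref{fig}). The sets
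$$T_1\cup T_2\cup\{x\},\qquad T_2\cup T_3\cup\{y\},\qquad T_1\cup T_3\cup\{x,y\}$$
induce holes of length at least $2\ell-5\ge\ell$. They are shorter than $C$, since they omit $T_4$ and $|T_4|\ge3$. Each of their vertices lies in exactly two of them, so their total length is even, a contradiction.
\end{proof}

It remains to reconstruct the parts of $T$. We cannot apply Lemma~\ref{clean}, because deleting the neighbours of $x$ may delete vertices of $C$. The next lemma takes its place.

\begin{lem}\label{gap}
Let $P=c_0\cc c_t$ be a gap of a major vertex $x$. Let $H$ be pruned and contain $P$, and let every vertex of $H$ outside $C$ be remote from $(x,P)$. If $0\le a<b\le t/2$ and $b-a<|C|/4$, then $c_a\cc c_b$ is a geodesic of $H$.
\end{lem}

\begin{proof}
Let $H'$ be the subgraph induced on $P$ together with the vertices of $H$ outside $C$ that have no neighbour in $K$. Then $H'\setminus\{c_0,c_t\}$ is anticomplete to $x$ and to the interior of $\ol P$.

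\claim{1}{$P$ is a geodesic of $H'$.}
Any other induced path of $H'$ from $c_0$ to $c_t$ follows $P$ at least as far as $c_{\ell-4}$ before leaving it, and so has length at least $\ell-2$. Thus (1) follows from Lemma~\ref{detour}, applied to the detour $c_0\dd x\dd c_t$.

\medskip
Let $r_0\cc r_m$ be the geodesic of $H$ from $r_0=c_b$ to $r_m=c_a$. Then $m\le b\le t-b$ and $m<|C|/4$. If this path lies in $H'$, we are done by (1). Otherwise let $r_j$ be its first vertex not in $H'$, so $0<j<m$. By (1),
\begin{equation}\label{near}\tag{$*$}
\text{if $h<j$ and $r_h$ is equal or adjacent to $c_g$, where $0\le g\le t$, then $|g-b|\le h+1$.}
\end{equation}
In particular $r_{j-1}\ne c_0,c_t$, and so $r_j$ is not in $C$. Hence $r_j$ has a neighbour in $K$. It is remote, and minor by Lemma~\ref{minor}, so it has no neighbour in $P$. Consequently $j\le m-2$.

Choose $i<j$ maximum such that $r_i$ has a neighbour in $P$, and let $Q$ be $r_i\cc r_j$. None of $r_i,\ldots,r_{j-1}$ lies in $P$, since its successor has no neighbour in $P$. So $Q$ is a geodesic of $H$ disjoint from $C$, and $Q^*$ is anticomplete to $C$. The ends of $Q$ are minor, so (B2) holds with one foot $A$ in $c_{\ell-4}\cc c_{t-\ell+4}$ and the other in $K$, both of length at most two. Each side includes a window, and so (B1) holds.

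Finally, by \eqref{near}, each end $c_g$ of $A$ satisfies
$$\min(g,t-g)\ge b-i-1\ge m-i-1\ge j-i+1=|Q|.$$
So both sides have length at least $|Q|+2$, and hence both holes in (B3) are shorter than $C$. Also $|Q|+1\le m<|C|/4$. Thus $Q$ is a bridge, which is impossible since $H$ is pruned.
\end{proof}

\section{The algorithm}\label{sec:alg}

Since $8\ell+8\le9\ell+3$ for $\ell\ge6$, the following completes the proof of Theorem~\ref{main}.

\begin{theorem}\label{main2}
Let $\ell\ge 6$ be a fixed even integer. Then there is an algorithm as follows.
\begin{description}
\item[Input:] A graph $G$.
\item[Output:] A shortest even hole of length at least $\ell$ in $G$, or the statement that there is none.
\item[Running time:] $\mathcal{O}(|G|^{8\ell+8})$.
\end{description}
\end{theorem}

\begin{proof}
We describe a procedure that makes guesses and produces a subgraph. The algorithm runs it for every sequence of guesses, abandoning a run if a requested geodesic does not exist. It checks which of the subgraphs produced are long even holes, and returns a shortest one, or reports that there is none. So it suffices to show that if $G$ has a long even hole, then correct guesses produce the lightest one, $C$. We verify this as we go.

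The procedure maintains a set $Z$ disjoint from $C$, initially empty. To {\em prune} an induced subgraph $H$ that has no major vertex, it repeats the following.
\begin{quote}
Guess whether some bridge $Q$ is a geodesic of $H\setminus Z$, and stop if not. Otherwise guess the ends of $Q$ and compute $Q$. Then guess its guards, and add $Z(Q)$ to $Z$.
\end{quote}
On stopping, $H\setminus Z$ is pruned. The set $Z$ is never reset, so by Lemma~\ref{types} at most one bridge of each type is chosen during the entire procedure. We therefore permit only two bridges in each run.

\begin{description}
\item[Step 1:] Guess whether $C$ is easy. If so, guess at most $5\ell$ vertices, compute $C$ as in section~\ref{sec:detours}, and stop.

\item[Step 2:] Guess five {\em marks}, vertices that divide $C$ into arcs of length less than $|C|/4$. They exist because $|C|>4\ell\ge24$. Guess whether there is a major vertex. If there is none, put $G_2=G$ and go to step~5.

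\item[Step 3:] Let $x,T$ be as in Lemma~\ref{stretch}. Guess $x$ and the windows of the parts of $T$. Let $W$ be the union of the vertex sets of these windows, and $W'$ the union of their interiors. Put
$$G_1=G\setminus\bigl(N[W'\cup\{x\}]\setminus W\bigr).$$
This graph contains $T$, since the ends of the parts are in $W$. Each of its vertices outside $C$ is remote from $(x,P)$ for every part $P$, and so is not major, by Lemma~\ref{stretch}. Prune $G_1$.

\item[Step 4:] Guess the midpoints of each part of $T$. Its ends are already known. Its midpoints, and the marks that lie on it, divide the part into arcs. Each of these is a geodesic of $G_1\setminus Z$, either because it is a single edge, or by Lemma~\ref{gap} applied from one end of the part. Compute these geodesics, and hence $T$. Put
$$G_2=G\setminus\bigl(N[T]\setminus(T\cup W)\bigr).$$
This graph contains $C$, since the two vertices of $C$ next to $T$ are in $W$. It has no major vertex, by Lemma~\ref{stretch}.

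\item[Step 5:] Prune $G_2$, and guess which outcome of Lemma~\ref{clean} holds for $G_2\setminus Z$. In the first case, $C$ is the union of the five geodesics of $G_2\setminus Z$ between consecutive marks. In the second, guess the ends of $L$ and the vertex where its two geodesics meet. Compute $L$ and $D$, and complete $(L,D)$ to obtain $C$.
\end{description}

It remains to count the vertices guessed in steps 2--5. There are five marks, the vertex $x$, at most four midpoints, and three vertices for $L$. The windows have at most $4(\ell-1)-4$ vertices, since when $T$ has two parts, the two windows at the edge joining them share four vertices. Each of the two bridges costs at most $2+(2\ell-7)+5=2\ell$ vertices. The total is at most
$$13+(4\ell-8)+4\ell=8\ell+5.$$
The remaining guesses (which cases occur, and the order of the marks and midpoints along the parts) contribute a constant factor. A run computes a bounded number of neighbourhoods and geodesics, and so takes time $\mathcal{O}(|G|^3)$, including the final check. The total running time is $\mathcal{O}(|G|^{8\ell+8})$.
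\end{proof}

\begin{thebibliography}{99}

\bibitem{cl} H.-T. Cheong and H.-I. Lu, ``Finding a shortest even hole in polynomial time'', {\em J. Graph Theory} (2022), arXiv:2008.06740.

\bibitem{cll} Y.-C. Chiu, K.-Y. Lai and H.-I. Lu, ``Improved algorithms for recognizing perfect graphs and finding shortest odd and even holes'', arXiv:2207.07613.

\bibitem{cks} M. Chudnovsky, K. Kawarabayashi and P. Seymour, ``Detecting even holes'', {\em J. Graph Theory} 48 (2005), 85--111.

\bibitem{css} M. Chudnovsky, A. Scott and P. Seymour, ``Detecting a long odd hole'', {\em Combinatorica} 41 (2021), 1--30.

\bibitem{csss} M. Chudnovsky, A. Scott, P. Seymour and S. Spirkl, ``Detecting an odd hole'', {\em J. ACM} 67 (2020), Article 5.

\bibitem{tree} M. Chudnovsky and P. Seymour, ``The three-in-a-tree problem'', {\em Combinatorica} 30 (2010), 387--417.

\bibitem{cckv} M. Conforti, G. Cornu\'ejols, A. Kapoor and K. Vu\v{s}kovi\'c, ``Even-hole-free graphs. Part II: Recognition algorithm'', {\em J. Graph Theory} 40 (2002), 238--266.

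\bibitem{thesis} L. Cook, {\em On Recognition Algorithms and Structure of Graphs with Restricted Induced Cycles}, Ph.D. thesis, Princeton University, 2021, arXiv:2312.11876.

\bibitem{cs} L. Cook and P. Seymour, ``Detecting a long even hole'', {\em European J. Combin.} 104 (2022), 103537, arXiv:2009.05691. (Lemma numbers refer to the arXiv version.)

\bibitem{llt} K.-Y. Lai, H.-I. Lu and M. Thorup, ``Three-in-a-tree in near linear time'', {\em Proc. 52nd ACM Symposium on Theory of Computing} (2020), 1279--1292.

\end{thebibliography}

\end{document}
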